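\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the large deviation principle for persistence diagrams of random cubical filtrations}
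\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiraoka, Kanazawa, Miyanaga, and Tsunoda proved a large deviation principle for the persistence diagrams of stationary random cubical filtrations with a finite range of dependence.
Their rate function is the Fenchel--Legendre transform of the limiting logarithmic moment generating function, and it vanishes only at the limiting diagram.
We give a short and elementary proof of this theorem under the same assumptions.
The diagram of a large window is compared with a sum of independent diagrams of blocks, and the lower bound is obtained from one exponential tilt of the blocks.
The argument works directly in the space of measures and invokes no theorem of large deviation theory.
It also gives the large deviation principle for tuples of persistent Betti numbers and the strong laws of large numbers.
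\end{abstract}

\section{Introduction}
A grayscale image determines an increasing family of unions of lattice cubes, one for each threshold of intensity.
Such a family is called a \textit{cubical filtration}.
\textit{Persistent homology}~\cite{ELZ02,ZC05} records the thresholds at which its holes appear and disappear, and the resulting pairs form its \textit{persistence diagram}.
For a random image the diagram is a random measure, and one asks how it behaves in a large window.

The typical behavior is described by laws of large numbers.
These were obtained by Yogeshwaran--Subag--Adler~\cite{YSA17} for Betti numbers of random geometric complexes, by Hiraoka--Shirai--Trinh~\cite{HST18} for the corresponding persistence diagrams, and by Hiraoka--Tsunoda~\cite{HT18} for Betti numbers of random cubical sets.
As for rare events, Hirsch and Owada~\cite{HO22} proved a \textit{large deviation principle} (LDP) for persistent Betti numbers of planar alpha complexes.
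The first LDP for persistence diagrams themselves is due to Hiraoka, Kanazawa, Miyanaga, and Tsunoda~\cite{HKMT}, and concerns stationary, locally dependent random cubical filtrations.

The proof in~\cite{HKMT} has two stages.
The first extends a theorem of Sepp\"al\"ainen and Yukich~\cite{SY01} on nearly additive processes, and gives an LDP for tuples of persistent Betti numbers.
It uses an inverse of Varadhan's lemma for the existence of a rate function, Cram\'er's theorem for its convexity, and a duality theorem for its identification.
The second stage carries the LDP to histograms by the contraction principle, to integrals of test functions by exponentially good approximation, and to measures by the Dawson--G\"artner theorem.
Convexity and uniqueness of the zero are followed through each transfer, and the law of large numbers is proved separately.

The purpose of this article is to prove the same theorem (Theorem~\ref{thm:PD}) without any of these tools.
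Let $\varphi$ be the limiting logarithmic moment generating function, and let $\psi_k$ be the normalized logarithmic moment generating function of one block of side $k$.
A count of cubes leads to the estimate
\begin{equation}\label{eq:intro}
|\varphi(f)-\psi_k(f)|\le\dl_k(f),
\end{equation}
where $\dl_k(f)\to0$ as $k\to\infty$.
The point is that $\dl_k$ is a \textit{seminorm} in the test function $f$.
Since the error grows only linearly for large $f$, every measure of finite rate can be approximately reached by tilting the blocks, at essentially the right cost.
This gives the lower bound.
Since the error decays linearly for small $f$, the rate function has only one zero.
In both arguments we differentiate the smooth function $\psi_k$, so no regularity of $\varphi$ is needed.

We comment on the origin of the ingredients.
The decomposition into separated blocks is the one used in~\cite{HKMT}, following~\cite{SY01}.
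Lemma~\ref{lem:rank}~(1) is a version of~\cite[Lemma~2.11]{HST18} and~\cite[Proposition~4.3]{HKMT}, and is reproved here.
The covering argument for the upper bound and Cram\'er's change of measure are classical (see~\cite[Sections~2.2 and~4.5]{DZ10}).
We select the tilt by penalization, a device familiar from the theorems of Br\o ndsted--Rockafellar~\cite{BR65} and Ekeland~\cite{Ek74}.
Identifying a rate function through approximating logarithmic moment generating functions is also an old idea: Zabell~\cite{Za92} and Petit~\cite{Pe11} do so by means of Mosco convergence.
For another route, through subadditivity and convex duality, see Cerf and Petit~\cite{CP11}.
Our contribution is to observe that the single comparison behind~\eqref{eq:intro} yields every assertion of the theorem directly.
We use that cubical diagrams satisfy deterministic bounds.
The auxiliary Theorems~3.4 and~5.2 of~\cite{HKMT} also cover unbounded processes, and we neither need nor reprove them.

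Section~\ref{sec:model} describes the model and states the results.
Section~\ref{sec:general} proves an LDP for random measures that are close to sums of independent blocks.
Section~\ref{sec:PD} shows that persistence diagrams are of this kind.

\section{Model and main results}\label{sec:model}
Integers $0\le q<d$ are fixed from now on.
Subsections~\ref{ssec:hom}--\ref{ssec:RCF} recall the setting of~\cite{HKMT}, and Subsection~\ref{ssec:main} contains the statements.

\subsection{Cubical homology}\label{ssec:hom}
An \textit{elementary cube} in $\R^d$ is a product of $d$ sets, each of the form $\{l\}$ or $[l,l+1]$ with $l\in\Z$.
A union of elementary cubes is a \textit{cubical set}.
We write $\cK(A)$ for the set of elementary cubes, of all dimensions, contained in $A\subset\R^d$.
In particular,
\begin{equation}\label{eq:count}
\#\cK([0,k]^d)=(2k+1)^d\qquad(k\in\N).
\end{equation}
For a cubical set $X$, let $C_j(X)$ be the real vector space with basis the $j$-dimensional cubes in $\cK(X)$, and let $\partial_j\colon C_j(X)\to C_{j-1}(X)$ be the usual boundary map~\cite[Chapter~2]{KMM04}.
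We set $Z_q(X)=\ker\partial_q$, $B_q(X)=\operatorname{Im}\partial_{q+1}$, and $H_q(X)=Z_q(X)/B_q(X)$.

\subsection{Persistent homology for cubical filtrations}
A \textit{cubical filtration} is an increasing family $\X=\{X(t)\}_{t\ge0}$ of cubical sets with $X(t)=\bigcap_{t'>t}X(t')$ for all $t$.
Let $A$ be a bounded cubical set, which serves as a window.
For $0\le s\le t<\infty$, the \textit{persistent Betti number} $\beta_q^A(s,t)$ is the rank of the map $H_q(X(s)\cap A)\to H_q(X(t)\cap A)$ induced by inclusion.
Put
\[
\Dl=\{(s,t)\in[0,\infty]^2\mid s<t\},
\]
with the topology inherited from the compact square $[0,\infty]^2$.
We call the sets
\[
D_{s,t}=[0,s]\times(t,\infty]\subset\Dl\qquad(0\le s\le t<\infty)
\]
\textit{quadrants}.
By the structure theorem~\cite{ZC05}, the persistence module $\{H_q(X(t)\cap A)\}_{t\ge0}$ is a direct sum of finitely many interval modules, whose intervals $[b_i,d_i)$ are unique up to order.
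The \textit{persistence diagram} $\xi_q^A$ is the measure on $\Dl$ that counts the pairs $(b_i,d_i)$ with multiplicity.
Counting the intervals that contain both $s$ and $t$ gives
\begin{equation}\label{eq:quadrant}
\xi_q^A(D_{s,t})=\beta_q^A(s,t).
\end{equation}

For a locally compact Hausdorff space $S$ with a countable base, such as $\Dl$, let $C_c(S)$ denote the compactly supported continuous functions and $\cM(S)$ the Radon measures on $S$.
We write $\xi f=\int_Sf\,d\xi$, also for vector-valued $f$.
The \textit{vague topology} on $\cM(S)$ is generated by the maps $\xi\mapsto\xi f$ with $f\in C_c(S)$.
We use three standard facts about it (see~\cite[Chapter~4]{Kal17}): it is Polish, the same maps generate its Borel $\sigma$-field, and $\{\xi\mid\xi(S)\le M\}$ is compact for every $M<\infty$.

\subsection{Random cubical filtration model}\label{ssec:RCF}
A cubical filtration is determined by the \textit{birth times} $t_Q=\inf\{t\ge0\mid Q\subset X(t)\}\in[0,\infty]$ of the elementary cubes $Q$.
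It is a \textit{random cubical filtration} if these are random variables.
The hypotheses are the following.
\begin{asm}[Stationarity]\label{asm:stat}
The law of $\{t_{z+Q}\}_{Q\in\cK(\R^d)}$ does not depend on $z\in\Z^d$.
\end{asm}
\begin{asm}[Local dependence]\label{asm:dep}
For some integer $R\ge0$, the families $\{t_Q\}_{Q\in\cK(A)}$ and $\{t_Q\}_{Q\in\cK(A')}$ are independent whenever $A,A'\subset\R^d$ are at distance greater than $R$ in the maximum norm.
\end{asm}

\subsection{Main results}\label{ssec:main}
Let $\Lm^n=[-n,n]^d$, and denote its volume by $a_n=(2n)^d$.
\begin{df}
Random variables $\{Y^n\}_{n\in\N}$ with values in a Hausdorff space satisfy the \textit{LDP with speed $a_n$ and good rate function $I$} if $I$ takes values in $[0,\infty]$, the sets $\{I\le\alpha\}$ with $\alpha<\infty$ are compact, and
\begin{align}
\limsup_{n\to\infty}a_n^{-1}\log\P(Y^n\in C)&\le-\inf_CI\quad\text{for every closed set $C$,}\label{eq:upper}\\
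\liminf_{n\to\infty}a_n^{-1}\log\P(Y^n\in G)&\ge-\inf_GI\quad\text{for every open set $G$.}\label{eq:lower}
\end{align}
\end{df}

The first statement is the main theorem of~\cite{HKMT} (Theorem~2.18 there), together with the law of large numbers that identifies the zero (Theorem~2.14 there).
\begin{thm}\label{thm:PD}
Under Assumptions~\ref{asm:stat} and~\ref{asm:dep}, the following hold.
\begin{enumerate}
\item For each $f\in C_c(\Dl)$, there is a finite limit
\[
\varphi_q(f)=\lim_{n\to\infty}a_n^{-1}\log\E[\exp(\xi_q^{\Lm^n}f)].
\]
\item The sequence $\{\xi_q^{\Lm^n}/a_n\}_{n\in\N}$ satisfies the LDP in $\cM(\Dl)$ with speed $a_n$ and the good convex rate function
\[
I_q(\xi)=\sup_{f\in C_c(\Dl)}\{\xi f-\varphi_q(f)\}.
\]
\item The function $I_q$ has exactly one zero $\widehat\xi_q$.
In the vague topology, $\xi_q^{\Lm^n}/a_n\to\widehat\xi_q$ almost surely, and $\E[\xi_q^{\Lm^n}]/a_n\to\widehat\xi_q$.
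\end{enumerate}
\end{thm}

The same proof gives Theorems~2.12 and~2.17 of~\cite{HKMT}.
Below, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm.
\begin{thm}\label{thm:PB}
Suppose that Assumptions~\ref{asm:stat} and~\ref{asm:dep} hold.
Given $\cP=\{(s_i,t_i)\}_{i=1}^h$ with $0\le s_i\le t_i<\infty$, put $\beta^n=(\beta_q^{\Lm^n}(s_i,t_i))_{i=1}^h$.
Then $a_n^{-1}\log\E[\exp\ip{\lm}{\beta^n}]$ has a finite limit $\varphi_{q,\cP}(\lm)$ for each $\lm\in\R^h$, and $\{\beta^n/a_n\}_{n\in\N}$ satisfies the LDP in $\R^h$ with speed $a_n$ and the good convex rate function
\[
\varphi_{q,\cP}^*(x)=\sup_{\lm\in\R^h}\{\ip{\lm}{x}-\varphi_{q,\cP}(\lm)\}.
\]
This function has exactly one zero, which is the almost sure limit of $\beta^n/a_n$ and the limit of $\E[\beta^n]/a_n$.
\end{thm}

\section{Large deviation principle for uniformly nearly additive random measures}\label{sec:general}
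This section contains the large deviation argument.
We state the result in Subsection~\ref{ssec:stmt} and prove it in Subsection~\ref{ssec:pf}.

\subsection{Statement of result}\label{ssec:stmt}
Let $S$ be a locally compact Hausdorff space with a countable base.
A \textit{random measure} is an $\cM(S)$-valued random variable.
\begin{df}\label{df:una}
A sequence $\{\xi^n\}_{n\in\N}$ of random measures is \textit{uniformly nearly additive} if there are random measures $\{\eta^{n,k}\}_{n,k\in\N}$ on the same probability space such that the following hold.
\begin{itemize}
\item[(A1)] There is a constant $M$ with $\xi^n(S)\le Ma_n$ for all $n$.
\item[(A2)] For each $k$, the measure $\eta^{n,k}$ is a sum of $N_{n,k}$ independent copies of a random measure $\zeta^k$ whose total mass is bounded by a constant.
The numbers $N_{n,k}$ are deterministic, and $N_{n,k}/a_n\to c_k\in(0,\infty)$ as $n\to\infty$.
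\item[(A3)] For each $f\in C_c(S)$, we have $\lim_{k\to\infty}\dl_k(f)=0$, where
\[
\dl_k(f)\coloneqq\limsup_{n\to\infty}a_n^{-1}\|\xi^nf-\eta^{n,k}f\|_{L^\infty(\P)}.
\]
\end{itemize}
\end{df}
Under (A1) and (A2), each $\dl_k$ is a finite seminorm on the space of bounded Borel functions on $S$.
\begin{thm}\label{thm:general}
Let $\{\xi^n\}_{n\in\N}$ be uniformly nearly additive, and put $\mu^n=\xi^n/a_n$.
\begin{enumerate}
\item For each $f\in C_c(S)$, the sequence $a_n^{-1}\log\E[\exp(\xi^nf)]$ has a finite limit $\varphi(f)$.
\item The sequence $\{\mu^n\}_{n\in\N}$ satisfies the LDP in $\cM(S)$ with speed $a_n$ and the good convex rate function $I(\xi)=\sup_{f\in C_c(S)}\{\xi f-\varphi(f)\}$.
\item The function $I$ has exactly one zero $\widehat\xi$.
In the vague topology, $\mu^n\to\widehat\xi$ almost surely, and $\E[\mu^n]\to\widehat\xi$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ssec:pf}
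The following calculus lemma selects the tilt $\theta$.
In its application, $y$ is the tilted mean and $\ip{\theta}{y}-\psi(\theta)$ is the cost of tilting, both per unit volume.
\begin{lem}\label{lem:tilt}
Let $\psi\colon\R^h\to\R$ be differentiable.
Suppose that $x\in\R^h$, $\alpha\in\R$, and $\eps>0$ satisfy
\[
\ip{\lm}{x}-\psi(\lm)\le\alpha+\eps\|\lm\|\qquad\text{for all $\lm\in\R^h$.}
\]
Then there is $\theta\in\R^h$ such that $y=\nabla\psi(\theta)$ satisfies
\[
\|y-x\|\le2\eps\quad\text{and}\quad\ip{\theta}{y}-\psi(\theta)\le\alpha+2\eps.
\]
\end{lem}
\begin{proof}
Put $w(\lm)=(1+\|\lm\|^2)^{1/2}$ and $g(\lm)=\ip{\lm}{x}-\psi(\lm)-2\eps w(\lm)$.
Since $g(\lm)\le\alpha-\eps\|\lm\|$, the function $g$ attains its maximum at some $\theta$.
The equation $\nabla g(\theta)=0$ reads $y=x-2\eps\theta/w(\theta)$.
Hence $\|y-x\|\le2\eps$, and
\[
\ip{\theta}{y}-\psi(\theta)
=g(\theta)+2\eps w(\theta)-\frac{2\eps\|\theta\|^2}{w(\theta)}
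=g(\theta)+\frac{2\eps}{w(\theta)}
\le\alpha+2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textit{Step 1: existence of $\varphi$.}
For $f\in C_c(S)$, put $\psi_k(f)=c_k\log\E[\exp(\zeta^kf)]$.
By (A2),
\begin{equation}\label{eq:block}
\lim_{n\to\infty}a_n^{-1}\log\E[\exp(\eta^{n,k}f)]=\psi_k(f).
\end{equation}
Bounded random variables $U,V$ satisfy $|\log\E[e^U]-\log\E[e^V]|\le\|U-V\|_{L^\infty(\P)}$.
The upper and lower limits of $a_n^{-1}\log\E[\exp(\xi^nf)]$ therefore both lie within $\dl_k(f)$ of $\psi_k(f)$.
By (A3) they coincide.
This proves assertion~1, together with the estimate
\begin{equation}\label{eq:key}
|\varphi(f)-\psi_k(f)|\le\dl_k(f)\qquad(f\in C_c(S),\ k\in\N).
\end{equation}

\smallskip
\textit{Step 2: goodness and the upper bound.}
As a supremum of continuous affine functions, one of which is zero, $I$ is convex, lower semicontinuous, and nonnegative.
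Every $\mu^n$ lies in the compact set $K=\{\xi\mid\xi(S)\le M\}$.
If $\xi\notin K$, take $f\in C_c(S)$ with $0\le f\le1$ and $\xi f>M$.
For $u>0$ we have $\varphi(uf)\le uM$, so $I(\xi)\ge u(\xi f-M)$, and thus $I(\xi)=\infty$.
The sublevel sets of $I$ are therefore closed subsets of $K$, and are compact.

Let $C$ be closed, and let $\alpha<\inf_CI$ be real.
The open sets $U_f=\{\xi\mid\xi f-\varphi(f)>\alpha\}$, $f\in C_c(S)$, cover $C$, so finitely many of them cover $C\cap K$.
For each of these, Markov's inequality gives
\[
\P(\mu^n\in U_f)\le e^{-a_n(\alpha+\varphi(f))}\,\E[\exp(\xi^nf)]=e^{-a_n\alpha+o(a_n)}.
\]
Summing over the finite cover and letting $\alpha\uparrow\inf_CI$, we obtain~\eqref{eq:upper}.

\smallskip
\textit{Step 3: the lower bound.}
Let $G$ be open, and let $\xi\in G$ have $I(\xi)<\infty$.
There is $F=(f_1,\dots,f_h)\in C_c(S)^h$ such that, with $x=\xi F$,
\begin{equation}\label{eq:nbhd}
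\{\nu\in\cM(S)\mid\|\nu F-x\|\le4\eps\}\subset G
\end{equation}
for all small $\eps>0$.
Fix such an $\eps$, and then fix $k$ with $\sum_i\dl_k(f_i)<\eps$.
The random vector $W=\zeta^kF$ is bounded, so
\[
\psi(\lm)\coloneqq\psi_k(\ip{\lm}{F})=c_k\log\E[e^{\ip{\lm}{W}}]
\]
is smooth on $\R^h$.
By the definition of $I$, the estimate~\eqref{eq:key}, and the seminorm property,
\[
\ip{\lm}{x}-\psi(\lm)\le I(\xi)+\dl_k(\ip{\lm}{F})\le I(\xi)+\eps\|\lm\|.
\]
Take $\theta$ and $y$ from Lemma~\ref{lem:tilt} with $\alpha=I(\xi)$.
They do not depend on $n$.

The vector $T_n=\eta^{n,k}F$ is a sum of $N_{n,k}$ independent copies of $W$.
Define a probability measure $\widetilde\P_n$ by
\[
\frac{d\widetilde\P_n}{d\P}=\frac{e^{\ip{\theta}{T_n}}}{\E[e^{\ip{\theta}{T_n}}]}.
\]
This density factorizes over the summands.
Under $\widetilde\P_n$ they thus remain independent, obey the same bound as $W$, and have mean $\E[We^{\ip{\theta}{W}}]/\E[e^{\ip{\theta}{W}}]=y/c_k$.
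Consequently the mean of $T_n/a_n$ under $\widetilde\P_n$ tends to $y$, and its coordinates have variance $O(a_n^{-1})$.
By Chebyshev's inequality, the events
\[
E_n=\Bigl\{\|T_n/a_n-y\|\le\frac{\eps}{1+\|\theta\|}\Bigr\}
\]
satisfy $\widetilde\P_n(E_n)\to1$.

For large $n$, the choice of $k$ gives $\|\mu^nF-T_n/a_n\|\le\eps$ almost surely.
On $E_n$ we then have $\|\mu^nF-x\|\le\eps+\eps+2\eps$, and so $\mu^n\in G$ by~\eqref{eq:nbhd}.
Also $\ip{\theta}{T_n}\le a_n(\ip{\theta}{y}+\eps)$ on $E_n$.
Hence
\[
\P(\mu^n\in G)\ge\P(E_n)\ge e^{-a_n(\ip{\theta}{y}+\eps)}\,\E[e^{\ip{\theta}{T_n}}]\,\widetilde\P_n(E_n).
\]
By~\eqref{eq:block} and Lemma~\ref{lem:tilt},
\[
\liminf_{n\to\infty}a_n^{-1}\log\P(\mu^n\in G)\ge\psi(\theta)-\ip{\theta}{y}-\eps\ge-I(\xi)-3\eps.
\]
Letting $\eps\downarrow0$ and optimizing over $\xi\in G$ gives~\eqref{eq:lower}.
This completes assertion~2.

\smallskip
\textit{Step 4: the zero of $I$.}
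The upper bound for $C=K$ shows that $\inf_KI=0$, and the infimum is attained by compactness.
Let $\xi$ be any zero of $I$, and let $f\in C_c(S)$.
By~\eqref{eq:key},
\[
u\,\xi f\le\varphi(uf)\le\psi_k(uf)+|u|\,\dl_k(f)\qquad(u\in\R).
\]
Dividing by $|u|$ and letting $u\to0$ from either side, we get
\[
|\xi f-c_k\E[\zeta^kf]|\le\dl_k(f).
\]
Thus $\xi f=\lim_{k\to\infty}c_k\E[\zeta^kf]$ for all $f$, so the zero is unique.
Call it $\widehat\xi$.

If $G$ is an open neighborhood of $\widehat\xi$, then $I$ has a positive infimum on the compact set $K\setminus G$.
The upper bound gives $\sum_n\P(\mu^n\notin G)<\infty$.
Applying the Borel--Cantelli lemma along a countable base of neighborhoods, we find that $\mu^n\to\widehat\xi$ almost surely.
Finally, $\E[\mu^nf]\to\widehat\xi f$ for each $f\in C_c(S)$ by (A1) and bounded convergence.
\end{proof}

\section{Large deviation principle for persistence diagrams}\label{sec:PD}
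It remains to show that persistence diagrams are uniformly nearly additive.
Subsection~\ref{ssec:prop} provides two deterministic lemmas, and Subsection~\ref{ssec:final} applies them to the blocks.

\subsection{Properties of persistence diagrams}\label{ssec:prop}
\begin{lem}\label{lem:rank}
Let $\X$ be a cubical filtration, and let $A\subset A'$ be bounded cubical sets.
\begin{itemize}
\item[\textup{(1)}] $|\beta_q^{A'}(s,t)-\beta_q^A(s,t)|\le\#\cK(A')-\#\cK(A)$ for $0\le s\le t<\infty$.
\item[\textup{(2)}] $\xi_q^A(\Dl)\le\#\cK(A)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $Z_s=Z_q(X(s)\cap A)$ and $B_t=B_q(X(t)\cap A)$, and define $Z'_s\supset Z_s$ and $B'_t\supset B_t$ in the same way from $A'$.
The map defining $\beta_q^A(s,t)$ has image $(Z_s+B_t)/B_t$, so
\begin{equation}\label{eq:rank}
\beta_q^A(s,t)=\dim(Z_s+B_t)-\dim B_t.
\end{equation}

(1) The space $Z'_s/Z_s$ embeds in $C_q(X(s)\cap A')/C_q(X(s)\cap A)$, and $B'_t/B_t$ is a quotient of $C_{q+1}(X(t)\cap A')/C_{q+1}(X(t)\cap A)$.
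Their dimensions are thus at most the numbers of $q$-cubes and of $(q+1)$-cubes in $\cK(A')\setminus\cK(A)$, respectively.
When $A$ is replaced by $A'$, each of the two dimensions in~\eqref{eq:rank} therefore increases by an amount between $0$ and $\#\cK(A')-\#\cK(A)$.
The claim follows.

(2) Let $s_1<\dots<s_l$ be the distinct first coordinates of the points of $\xi_q^A$.
By~\eqref{eq:quadrant} and~\eqref{eq:rank}, the number of points with first coordinate $s_j$ is $\beta_q^A(s_1,s_1)\le\dim Z_{s_1}$ for $j=1$, and
\[
\beta_q^A(s_j,s_j)-\beta_q^A(s_{j-1},s_j)\le\dim Z_{s_j}-\dim Z_{s_{j-1}}
\]
for $j\ge2$.
These bounds sum to $\dim Z_{s_l}\le\#\cK(A)$.
\end{proof}

\begin{lem}\label{lem:dense}
Every $f\in C_c(\Dl)$ is a uniform limit on $\Dl$ of linear combinations of indicator functions of quadrants.
\end{lem}
\begin{proof}
Since $\Dl$ is open in the compact square $[0,\infty]^2$, the extension of $f$ by zero is continuous on the square.
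Given $\eps>0$, uniform continuity provides $0=u_0<u_1<\dots<u_m=\infty$ such that $f$ oscillates by at most $\eps$ on each $J_i\times J_j$, where $J_1=[0,u_1]$ and $J_i=(u_{i-1},u_i]$ for $i\ge2$.
As $f(u_i,u_j)=0$ for $i\ge j$, the function
\[
g=\sum_{i<j}f(u_i,u_j)\one_{J_i\times J_j}
\]
satisfies $\sup|f-g|\le\eps$.
For $i<j$, the function $\one_{J_i}$ is a linear combination of functions $\one_{[0,s]}$ with $s\le u_i$, and $\one_{J_j}$ is a linear combination of functions $\one_{(t,\infty]}$ with $u_i\le t<\infty$.
Hence $g$ has the required form.
\end{proof}
\begin{rem}
The rectangles used for this purpose in~\cite[Subsection~5.3]{HKMT} are bounded.
They miss the points with $t=\infty$, where a function in $C_c(\Dl)$ need not vanish.
The choice $u_m=\infty$ takes care of these points.
\end{rem}

\subsection{Proofs of Theorems~\ref{thm:PD} and~\ref{thm:PB}}\label{ssec:final}
\begin{proof}[Proof of Theorem~\ref{thm:PD}]
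The number $\beta_q^A(s,t)$ depends only on which $Q\in\cK(A)$ satisfy $t_Q\le s$ and which satisfy $t_Q\le t$.
By~\eqref{eq:quadrant} and Lemma~\ref{lem:dense}, $\xi_q^A$ is therefore a measurable function of $\{t_Q\}_{Q\in\cK(A)}$.
We check Definition~\ref{df:una} for $\xi^n=\xi_q^{\Lm^n}$.

(A1) By Lemma~\ref{lem:rank}~(2) and~\eqref{eq:count}, we have $\xi^n(\Dl)\le(4n+1)^d\le3^da_n$.

(A2) Given $k$, put $p=k+R+1$ and $m=\lfloor2n/p\rfloor$.
The $N_{n,k}=m^d$ blocks
\[
A_z=(-n,\dots,-n)+pz+[0,k]^d,\qquad z\in\{0,\dots,m-1\}^d,
\]
lie in $\Lm^n$, and each is at distance at least $R+1$ from the union of the others.
By Assumptions~\ref{asm:stat} and~\ref{asm:dep}, their diagrams are independent copies of $\zeta^k=\xi_q^{[0,k]^d}$, whose mass is at most $(2k+1)^d$.
Thus (A2) holds for $\eta^{n,k}=\sum_z\xi_q^{A_z}$, with $c_k=p^{-d}$.

(A3) Let $A=\bigcup_zA_z$.
The blocks are disjoint, so the chain complex of $X(t)\cap A$ is the direct sum of those of the sets $X(t)\cap A_z$.
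Hence $\eta^{n,k}(D_{s,t})=\beta_q^A(s,t)$, and Lemma~\ref{lem:rank}~(1) gives
\[
|\xi^n(D_{s,t})-\eta^{n,k}(D_{s,t})|\le(4n+1)^d-N_{n,k}(2k+1)^d.
\]
Dividing by $a_n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:corridor}
\dl_k(\one_{D_{s,t}})\le2^d-\Bigl(\frac{2k+1}{k+R+1}\Bigr)^d\xrightarrow[k\to\infty]{}0.
\end{equation}
Consequently $\dl_k(g)\to0$ for every linear combination $g$ of indicators of quadrants.
Both $\xi^n$ and $\eta^{n,k}$ have mass at most $\#\cK(\Lm^n)\le3^da_n$, so
\[
\dl_k(f)\le\dl_k(g)+2\cdot3^d\sup_\Dl|f-g|\qquad(f\in C_c(\Dl)).
\]
Now (A3) follows from Lemma~\ref{lem:dense}, and Theorem~\ref{thm:general} gives all three assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PB}]
Take $S=\{1,\dots,h\}$, so that $C_c(S)=\R^h$ and $\cM(S)=[0,\infty)^h$.
Apply the additive map $\xi\mapsto(\xi(D_{s_i,t_i}))_{i=1}^h$ to the measures $\xi^n$, $\eta^{n,k}$, and $\zeta^k$ of the preceding proof.
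It sends $\xi^n$ to $\beta^n$ and multiplies total masses by at most $h$.
Thus (A1) and (A2) persist, and (A3) follows from~\eqref{eq:corridor}.
Theorem~\ref{thm:general} gives the result on the closed orthant $[0,\infty)^h$.
Since $\varphi_{q,\cP}(\lm)\le0$ whenever all $\lm_i\le0$, the function $\varphi_{q,\cP}^*$ is infinite outside the orthant, and the result holds on $\R^h$ as well.
\end{proof}

\end{document}
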